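\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Homology projective spaces and Jacobian syzygies]
{On homology projective spaces with weighted homogeneous singularities, and Jacobian syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimca's classification of rational cuspidal plane curves with weighted homogeneous singularities is extended to all dimensions. A hypersurface of degree $d\geq 3$ in $\PP^n$, with the Betti numbers of $\PP^{n-1}$ and only isolated weighted homogeneous singularities, is shown to carry a $\C^*$-action, unless $(n,d)$ is $(2,4)$, $(2,5)$ or $(4,3)$. These three exceptions are genuine. We also determine the weights of the actions that occur.
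\end{abstract}

\maketitle

\section{Introduction}

Throughout, $V:f=0$ is a hypersurface of degree $d\geq 3$ with isolated singularities in the complex projective space $\PP^n$, $n\geq 2$, and $e=d-1$. We call $V$ a {\it $\Q$-homology projective space} if it has the Betti numbers of $\PP^{n-1}$. For $n=2$ this means exactly that $V$ is a rational cuspidal curve. With the notation
$$[a]_s=\bigl(a,\ a/(-e),\ \dots,\ a/(-e)^{s-1}\bigr),$$
our main result reads as follows.

\begin{thm}\label{thmA}
Assume that $(n,d)$ is none of the pairs $(2,4)$, $(2,5)$, $(4,3)$. For a $\Q$-homology projective space $V$, these conditions are equivalent.
\begin{enumerate}
\item All the singularities of $V$ are weighted homogeneous.
\item $V$ is invariant under a nontrivial algebraic action of $\C^*$ on $\PP^n$.
\item In suitable coordinates, $f$ contains $x_0^d$ and all its monomials have weight $0$, where $x_0$ has weight $0$ and the weights of $x_1,\dots,x_n$ form one of the following sequences of rational numbers, with $s,t\geq 1$:
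$$\begin{array}{lll}
{\rm (I)} & [-b]_t,\ [a]_s, & 0<a\leq b;\\[2pt]
{\rm (II)} & -b,\ [a]_s,\ [\nu]_t, & 0<\nu<a,\quad b=a+(d-2)\nu.
\end{array}$$
\end{enumerate}
For each of the three excluded pairs, {\rm (1)} does not imply {\rm (2)}.
\end{thm}

We call these three pairs {\it exceptional}. Proposition \ref{propList} turns the theorem into a classification. It decides by a numerical test which sequences occur, and shows that they give finitely many irreducible families for each non-exceptional pair. A finite list of equations does not exist in general, because some families have moduli, see Example \ref{exFam}.

Take $n=2$, with $a,b$ coprime integers. Condition (3) makes $f$ a power of $x_0$ times a binary form in $x_0^{a+b}$ and $x_1^ax_2^b$. Irreducibility then gives $f=x_0^d+x_1^ax_2^b$ after rescaling. This is Dimca's theorem \cite[Theorem 1.1]{D}, stated there for $d\geq 6$. The related conjecture of Dimca and Sticlaru, that rational cuspidal curves are free or nearly free, has since been proved by Zhang \cite{Z}.

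In higher dimensions, Barthel and Dimca \cite{BD} constructed homology projective spaces with a $\C^*$-action, see also \cite{Ko,Lib}. Du Plessis and Wall \cite{dPW1,dPW2} classified the hypersurfaces with isolated singularities which have a one-parameter symmetry group. In these papers the symmetry is assumed or built in. The main new point of Theorem \ref{thmA} is that the local condition (1) forces it. For surfaces with the integral homology of $\PP^2$ we get a finite list, as for curves.

\begin{cor}\label{corS}
A normal surface of degree $d\geq 3$ in $\PP^3$, with the integral homology of $\PP^2$ and only weighted homogeneous singularities, is projectively equivalent to exactly one of the surfaces
$$x_0^d+x_1^kx_2^{d-k}+x_2x_3^{d-1}=0,\qquad 1\leq k\leq d-2,\quad \gcd(k,d(d-1))=1.$$
\end{cor}

Indeed, this conclusion is proved in \cite{BD} for normal surfaces with the integral homology of $\PP^2$ which admit a $\C^*$-action, and Theorem \ref{thmA} supplies the action.

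The symmetry comes from a Jacobian syzygy. Let $S=\C[x_0,\dots,x_n]$, let $J_f$ be the ideal of the partial derivatives $f_0,\dots,f_n$, and let $\Sigma\subset\PP^n$ be the scheme it defines. The length of $\Sigma$ is the total Tjurina number $\tau(V)$. It equals the total Milnor number $\mu(V)$ exactly when all the singularities are weighted homogeneous \cite{KS}. Write $AR(f)_m$ for the space of $(\rho_0,\dots,\rho_n)\in S_m^{n+1}$ with $\sum\rho_if_i=0$, and $r=mdr(f)$ for the least $m$ with $AR(f)_m\neq 0$. Thus $r=0$ means that $V$ is a cone. The primitive middle Betti number of a smooth hypersurface of degree $d$ in $\PP^n$ is
\begin{equation}\label{beta}
\beta=\frac{e^{n+1}-(-1)^ne}{d}=e^n\sum_{k=0}^{n-1}\Bigl(-\frac1e\Bigr)^k .
\end{equation}

\begin{thm}\label{thmB}
Assume that all the singularities of $V$ are weighted homogeneous.
\begin{enumerate}
\item If $\tau(V)>\frac34e^n$, then $r<e/2$.
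\item If $\tau(V)\geq\beta$ and $(n,d)$ is not exceptional, then $r\leq 1$.
\end{enumerate}
\end{thm}

This complements the inequality
\begin{equation}\label{dPW}
\tau(V)\leq e^n-r(e-r)e^{n-2}
\end{equation}
of du Plessis and Wall \cite[Theorem 5.3]{dPW3}, which gives little information when $r$ is close to $e$. For plane curves that range is covered by \cite[Theorem 1.2]{D}. For $n>2$, the question of a better bound there is raised in \cite{DV}.

We prove (1) by Bogomolov instability on a complete intersection surface, following the idea of Lazarsfeld's gonality bound \cite{Laz}. The proof of (2) for $d=3$, $n\geq 5$, and for $d=4$, $n\geq 4$ even, uses the Eisenbud--Green--Harris conjecture, proved in the recent preprint \cite{OA}. No other case of our results depends on that preprint.

\section{The proof of Theorem \ref{thmB}}

Put $\tau=\tau(V)$. We may assume $r\geq 1$, so that the span $W$ of the partial derivatives has dimension $n+1$.

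\subsection*{Proof of (1)}
Let $K$ be the function field of $W^{n-2}$ and let $(g_3,\dots,g_n)$ be its generic point. Complete it to a basis of $W\otimes K$ by general elements $g_0,g_1,g_2\in W$. At a point $p\in\Sigma$, the ideal of $\Sigma$ is the Jacobian ideal of a local equation, by weighted homogeneity. It is therefore generated by $n$ elements, and hence by $g_1,\dots,g_n$.

Consider the complete intersection surface
$$Y:\ g_3=\dots=g_n=0\quad\text{in }\PP^n_K,$$
which is $\PP^2$ if $n=2$. By Bertini's theorem $Y^\circ=Y\setminus\Sigma$ is smooth, so $Y$ is geometrically normal and irreducible. Moreover, $Y^\circ$ is the generic fiber over $W^{n-2}$ of the incidence variety
$$\{(x,h_3,\dots,h_n)\in(\PP^n\setminus\Sigma)\times W^{n-2}\ :\ h_3(x)=\dots=h_n(x)=0\}.$$
This variety is a vector bundle over $\PP^n\setminus\Sigma$. Hence the Picard group of the $K$-variety $Y^\circ$ is generated by $\OO(1)$.

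Let $\E$ be the kernel of $(g_0,g_1,g_2):\OO_Y^3\to\OO_Y(e)$. Near $p\in\Sigma$, the pair $g_1,g_2$ is a regular sequence on $Y$ and $g_0=u_1g_1+u_2g_2$. So $\E$ is free there, with basis $(1,-u_1,-u_2)$, $(0,g_2,-g_1)$. Thus $\E$ is a rank two vector bundle with determinant $\OO_Y(-e)$. The zero scheme of the section $(0,g_2,-g_1)$ of $\E(e)\cong\E^*$ is the part of the scheme $g_1=\dots=g_n=0$ lying outside $\Sigma$.

Let $\pi:\widetilde Y\to Y$ be a resolution which is an isomorphism over $Y^\circ$, and put $H=\pi^*\OO(1)$. Then $H^2=e^{n-2}$, and $\pi^*\E$ has
$$c_1=-eH,\qquad c_2=e^n-\tau,\qquad c_1^2-4c_2=4\tau-3e^n>0 .$$
Bogomolov's theorem, see \cite{Laz}, gives over $\overline K$ a saturated invertible subsheaf $A\subset\pi^*\E$ such that $D=2A-c_1$ satisfies $D^2\geq c_1^2-4c_2$ and meets every ample divisor positively. This $A$ is the maximal destabilizing subsheaf for any polarization. It is therefore Galois invariant, and so defined over $K$. Consequently $A|_{Y^\circ}\cong\OO(-k)$ for an {\it integer} $k$.

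The exceptional curves are orthogonal to $H$, so $D\cdot H=(e-2k)e^{n-2}$. This number is $\geq 0$ since $H$ is nef, and the Hodge index theorem gives
$$(e-2k)^2e^{n-2}\geq D^2\geq 4\tau-3e^n>0 .$$
Hence $k<e/2$ and $\tau\leq e^n-k(e-k)e^{n-2}$.

The inclusion of $A$ is a nonzero section of $\E(k)\subset\OO_Y(k)^3$ over $Y^\circ$. As $Y$ is a normal complete intersection, it is given by forms $\rho_0,\rho_1,\rho_2$ of degree $k$ with $\rho_0g_0+\rho_1g_1+\rho_2g_2\in(g_3,\dots,g_n)$. So $AR(f)_k\otimes K\neq 0$, and $r\leq k<e/2$. This proves (1), and also recovers \eqref{dPW} in this range. \qed

\subsection*{Proof of (2)}
Suppose that $\tau\geq\beta$ and $r\geq 2$. The inequality $\beta>\frac34e^n$ is equivalent to $(e-3)e^{n-1}>4(-1)^n$. It holds if $d\geq 6$, if $d=5$ and $n\geq 3$, and if $d=4$ and $n$ is odd. In these cases (1) gives $2\leq r<e/2$, so $e\geq 5$. Then \eqref{dPW} and \eqref{beta} yield the contradiction
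$$e^n-\tau\geq 2(e-2)e^{n-2}>e^{n-1}\geq e^n-\beta .$$

For the other cases we use two quoted results. The first is a case of \cite[Theorem 1]{DB}: when $AR(f)_1=0$, the scheme $\Sigma$ imposes independent conditions on forms of degree $n(d-2)-2$. Hence
\begin{equation}\label{CB}
\dim (S/J_f)_{n(d-2)-2}\geq\tau .
\end{equation}
This rules out $(n,d)=(2,3)$ and $(3,3)$, where $\beta=2$ and $6$. The second is the following case of the Eisenbud--Green--Harris conjecture.

\begin{thm}[\cite{OA}]\label{thmEGH}
A homogeneous ideal of $S$ containing a regular sequence of $n$ forms of degree $e\geq2$ has the Hilbert function of a monomial ideal containing $x_1^e,\dots,x_n^e$.
\end{thm}

Let $M$ be such a monomial ideal for $J_f$. Then $\dim M_e=n+1$ and $\dim M_{e+1}=(n+1)^2$. In particular, $M_e$ contains exactly one monomial $m$ besides $x_1^e,\dots,x_n^e$. A bar will denote the substitution $x_0=1$. Let $\B$ be the set of the $e^n$ monomials in $x_1,\dots,x_n$ with all exponents $<e$, and let $\delta$ be the proportion of them lying in $\overline M$. The Hilbert function in large degrees gives $\tau=(1-\delta)e^n$. We renumber $x_1,\dots,x_n$ freely.

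\medskip
\noindent{\it The case $d=4$, $n\geq 4$.} If $x_0$ divides $m$, then $\delta\geq 1/3$. If $m=x_1x_2x_3$, then $\delta\geq 8/27$. Otherwise $m=x_1^2x_2$, whose multiples contribute $2/9$ to $\delta$. As $x_1m=x_2x_1^3$, the ideal $M$ has a further minimal generator $m'$, of degree $4$.

Write $\overline{m'}=x_1^ix_2^ju$ with $u$ prime to $x_1x_2$. Among the nine elements of $\B$ involving only $x_1,x_2$, the number divisible by $x_1^ix_2^j$ but not by $m$ is $7,4,2,1$ for $i+j=0,1,2,3$, except that it is $1$ for $(i,j)=(2,0)$. Since $\deg u\leq 4-i-j$, the proportion of multiples of $u$ in $\B$ is at least $\frac19,\frac29,\frac13,\frac23$ respectively. So $m'$ adds at least $1/27$ to $\delta$, with equality only for $m'=x_1^2x_3^2$.

Thus $\tau/e^n\leq 20/27$ in all cases. By \eqref{beta} we have $\beta/e^n\geq 20/27$, with equality only for $n=4$. We conclude that
$$n=4,\qquad M=(x_1^3,\dots,x_4^3,\ x_1^2x_2,\ x_1^2x_3^2).$$

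\noindent{\it The case $d=3$, $n\geq 5$.} If $x_0$ divides $m$, then $\delta\geq 1/2$. Otherwise $m=x_1x_2$, whose multiples contribute $1/4$. As $x_1m$ and $x_2m$ are multiples of squares, $M$ has two further minimal generators $m',m''$, of degree $3$.

Taken alone, $m'$ adds at least $1/8$ to $\delta$ if it is divisible by $x_0$. If it is not, it adds $3/32$ when it is prime to $m$, and $1/16$ otherwise. The same holds for $m''$. If neither involves $x_0$, then neither contribution contains the other, and two contributions of $1/16$ overlap in at most $1/32$. So together they add at least $3/32$, with equality only for the pair $x_1x_3x_4$, $x_1x_3x_5$.

Thus $\tau/e^n\leq 21/32$. By \eqref{beta} we have $\beta/e^n\geq 21/32$, with equality only for $n=6$. We conclude that
$$n=6,\qquad M=(x_1^2,\dots,x_6^2,\ x_1x_2,\ x_1x_3x_4,\ x_1x_3x_5).$$

In both cases the generators of $M$ do not involve $x_0$, so $\dim(S/M)_k$ counts the elements of $\B\setminus M$ of degree at most $k$. This set has $\tau$ elements, and one of them is $x_1^{e-2}(x_2\cdots x_n)^{e-1}$, of degree $n(d-2)-1$. This contradicts \eqref{CB}. \qed

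\section{Local monodromy and nilpotent vector fields}

Let $g$ be a weighted homogeneous isolated singularity in $n$ variables, of degree $1$ for weights $q_i\in(0,1)$. Let $E$ be its Euler vector field, so that $Eg=g$. The {\it spectral numbers} of $g$ are the eigenvalues $\alpha$ of the Lie derivative $L_E$ on $\Omega^n/dg\wedge\Omega^{n-1}$. They satisfy
\begin{equation}\label{spec}
\sum_\alpha T^\alpha=\prod_i\frac{T^{q_i}-T}{1-T^{q_i}},
\end{equation}
and the numbers $\exp(2\pi i\alpha)$ are the eigenvalues of the monodromy, see \cite{Dbook}. We need the following standard criterion.

\begin{lem}\label{lemTop}
The Euler characteristic $\chi(V)$ equals $n$ if and only if $\mu(V)=\beta$. The hypersurface $V$ is a $\Q$-homology projective space if and only if $\chi(V)=n$ and no singularity of $V$ has $1$ as a monodromy eigenvalue.
\end{lem}

\begin{proof}
Let $V'$ be a nearby smooth hypersurface and let $F_p$ be the local Milnor fibers. With rational coefficients, $H_k(V)\cong H_k(V')$ for $k\neq n-1,n$, and there is an exact sequence, see \cite[Chapter 5, \S4]{Dbook},
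$$0\to H_n(V')\to H_n(V)\to\bigoplus_pH_{n-1}(F_p)\xrightarrow{\ \varphi\ }H_{n-1}(V')\to H_{n-1}(V)\to 0 .$$
This gives the first claim. The map $\varphi$ preserves intersection forms. Its image lies in the primitive homology, which is nondegenerate of dimension $\beta$. Now $V$ is a $\Q$-homology projective space exactly when $\varphi$ is an isomorphism onto the primitive homology. If $\mu(V)=\beta$, this happens exactly when the forms of all the $F_p$ are nondegenerate, that is, when $1$ is not a monodromy eigenvalue.
\end{proof}

In particular, a $\Q$-homology projective space is not a cone, since a cone has $\mu(V)=e^n>\beta$.

The computation in the next lemma is a local form of the first differential in the pole order spectral sequence of Dimca and Saito \cite{DS}.

\begin{lem}\label{lemDiv}
Let $p$ be a weighted homogeneous singular point of $V$ and let $\rho\in AR(f)_m$. The ideal $(\rho_0,\dots,\rho_n)\OO_{\Sigma,p}$ is principal. It is zero if $\dv\rho=\sum\partial_i\rho_i=0$ and $(m+n)/d$ is not a spectral number at $p$.
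\end{lem}

\begin{proof}
Say $p$ lies in the chart $x_0=1$. Let $g=f(1,x_1,\dots,x_n)$, and let $E$ be the Euler field in local coordinates at $p$ in which $g$ is weighted homogeneous. Put $\theta=\sum_{i\geq1}(\rho_i-x_i\rho_0)\partial_i$. Euler's formulas for $f$ and for $\rho_0$ give
$$\theta g=-d\cdot\rho_0\,g,\qquad \dv\theta=\dv\rho-(m+n)\rho_0 .$$
So $\theta+d\cdot\rho_0E$ kills $g$. The partial derivatives $g_i$ form a regular sequence, hence this field is a combination of the fields $g_i\partial_k-g_k\partial_i$. Its coefficients and its divergence thus lie in the Jacobian ideal of $g$. The statement on coefficients shows that $\rho_i\in\rho_0\OO_{\Sigma,p}$ for all $i$.

If $\dv\rho=0$, the statement on the divergence reads $\dv(\rho_0E)=\frac{m+n}{d}\rho_0$ in $\OO_{\Sigma,p}$. This means that $L_E$ multiplies the class of $\rho_0\,dx_1\wedge\dots\wedge dx_n$ by $(m+n)/d$. If this is not a spectral number, the class vanishes.
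\end{proof}

We regard an element of $AR(f)_1$ as a derivation $\xi=\sum\rho_i\partial_i$ killing $f$, and so as an endomorphism of $S_1$. The possible Jordan types of a nilpotent $\xi$ are studied in \cite{dPW2}. We derive the little that is needed about them.

\begin{prop}\label{propNil}
Let $V$ be a $\Q$-homology projective space with only weighted homogeneous singularities, and let $(n,d)\neq(3,3),(4,3)$. Then $AR(f)_1$ has no nonzero nilpotent element.
\end{prop}

\begin{proof}
Let $\xi$ be such an element. Let $N\subset S_1$ be its kernel, $L\subset S_1$ its image, and $c=\dim N$ the number of its Jordan blocks. If $\dim L=1$, then $V$ is a cone. So $1\leq c\leq n-1$.

Choose $0\leq j\leq e$ such that $d$ divides $j+1+n$. For any product $h$ of $j$ elements of $N$, the syzygy $h\xi$ has degree $j+1$ and divergence $0$. Put $R=\bigoplus_p\OO_{\Sigma,p}$. By Lemmas \ref{lemTop} and \ref{lemDiv}, we have $\dim R=\beta$, and the ideal $LR$ is principal and killed by $N^j$. Hence
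$$\beta\leq\dim R/LR+\dim R/N^jR\leq\dim R/LR+\binom{c+j-1}{c}\dim R/NR .$$
The intersection of $\Sigma$ with a linear subspace of dimension $k$ is finite and cut out by forms of degree $e$, so it has length at most $e^k$. Therefore
\begin{equation}\label{ineq}
\frac{\beta}{e^n}\leq e^{c-1-n}+\binom{c+j-1}{c}e^{-c}.
\end{equation}
For $n=2$ we have $c=1$ and $j=e-2$, and \eqref{ineq} becomes $e(e-1)\leq(e-1)^2$, which is false. For $(n,d)=(3,4)$ or $(5,3)$ we have $j=0$, and \eqref{ineq} is false again. We now exclude these cases.

Complete $\xi$ to an $\mathfrak{sl}_2$-triple in which it raises weights, and choose weight vectors as variables. A Jordan block of size $k+1$ has weights $-k,-k+2,\dots,k$. As $\xi f=0$, all monomials of $f$ have weight $\geq0$, and the weight $0$ part of $f$ is $\mathfrak{sl}_2$-invariant. For $m\geq1$, let $\Lambda_m\subset\PP^n$ be the subspace where all variables of weight $>-m$ vanish. On $\Lambda_m$, only the derivatives of $f$ with respect to variables of weight $\geq em$ can be nonzero. The singularities are isolated and the weights are symmetric, so at most one variable has its weight in the interval $[m,em)$.

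A block with top weight $k\geq3$ must then satisfy $k\geq e(k-2)$, so $(k,d)$ is $(3,3)$, $(3,4)$ or $(4,3)$. If $c=1$, then $k=n$, and these pairs have been excluded. Thus $c\geq2$.

Suppose that $d=3$, so that $n\geq6$, and that $c=2$. The blocks have size at most $5$, and each block of size $3$, $4$ or $5$ has a weight in $[2,4)$. So the sizes are $5$ and $2$. Let $u$ and $v$ be the variables of weights $2$ and $-1$. The monomial $uv^2$ does not occur in $f$, because ${\rm Sym}^4\C^2\otimes{\rm Sym}^2\C^2$ has no invariants. Hence at most one derivative of $f$ is nonzero on the plane $\Lambda_1$, which is impossible. So $c\geq3$ when $d=3$.

The last term of \eqref{ineq} is at most $\prod_{i=1}^{c-1}\frac{e+i}{(i+1)e}$, which decreases as $c$ or $e$ grows. With $c\leq n-1$ and \eqref{beta}, we get these bounds for the two sides of \eqref{ineq}.
$$\begin{array}{l|c|c}
 & \text{left side at least} & \text{right side at most}\\ \hline
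e\geq4 & 3/4 & 1/16+5/8\\
e=3,\ n\geq4,\ c=2 & 20/27 & 1/27+2/3\\
e=3,\ n\geq4,\ c\geq3 & 20/27 & 1/9+10/27\\
e=2,\ n\geq6,\ c=3 & 5/8 & 1/16+1/2\\
e=2,\ n\geq6,\ c\geq4 & 5/8 & 1/4+5/16
\end{array}$$
Each line is a contradiction.
\end{proof}

\section{The proof of Theorem \ref{thmA}}

A nontrivial $\C^*$-action preserving $V$ can be diagonalized, and its weights can be shifted by a common constant. So, up to the end of Proposition \ref{propZero}, we assume that the variables have rational weights $w_0,\dots,w_n$, not all zero, that $f$ has weight $0$, and that $V$ is not a cone. The weights of such actions were analysed by du Plessis and Wall \cite{dPW1}. We give direct proofs of the facts we use.

Let $c(\lambda)$ be the number of variables of weight $\lambda$, and let $\Pi_\lambda\subset\PP^n$ be the subspace where all the other variables vanish. Singular points are fixed by the action, so each lies in some $\Pi_\lambda$. Call a weight $\lambda\neq0$ {\it leading} if $c(\lambda)=c(-e\lambda)+1$. For such a weight set
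$$q_i=\frac{1-w_i/\lambda}{d},\qquad P_\lambda(T)=\prod_{0<q_i<1}\frac{T^{q_i}-T}{1-T^{q_i}} .$$

\begin{lem}\label{lemLoc}
\begin{enumerate}
\item If $\Pi_0$ contains a singular point of $V$, then $c(\lambda)=c(-\lambda)$ for all $\lambda$.
\item For $\lambda\neq0$ one has $c(\lambda)\leq c(-e\lambda)+1$, and $\Pi_\lambda$ contains a singular point if and only if $\lambda$ is leading. Such a point is weighted homogeneous, and its spectral numbers are the exponents in $P_\lambda$, up to an integer shift.
\item If $\lambda$ is leading, then $w\mapsto-w-(d-2)\lambda$ is a bijection from the weights with $w/\lambda>1$ to the weights with $w/\lambda<-e$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\lambda\neq0$, only the derivatives with respect to variables of weight $-e\lambda$ can be nonzero on $\Pi_\lambda$. Their common zero set is finite. This gives the inequality in (2), and a singular point in case of equality.

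Now let $p\in\Pi_\lambda$ be singular, with $\lambda$ arbitrary. We may assume that $p$ is a coordinate point. The local equation has degree $d\lambda$ for the weights $\lambda-w_i$. By the equivariant splitting lemma it becomes $Q+h$, in formal coordinates with the same weights. Here $Q$ is a nondegenerate quadratic form, and $h$ has order at least $3$ in the remaining variables. As $h$ has an isolated singularity, each of its variables $y$ occurs in a monomial $y^my'$ of $h$ with $m\geq2$, where possibly $y'=y$.

If $\lambda=0$, take $y$ with weight of largest absolute value. We see that all the variables of $h$ have weight $0$. The weights in $Q$ are symmetric, which proves (1).

If $\lambda\neq0$, the normalized weights are the $q_i$. Let $q_-$ and $q_+$ be the smallest and the largest of those occurring in $h$. If $q_-\leq0$, then $q_+\geq1-2q_->0$, and $q_-\leq1-2q_+\leq4q_--1$, which is absurd. So the weights in $h$ are positive, hence less than $1/2$, and $p$ is weighted homogeneous.

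All the local variables with $q_i\notin(0,1)$ thus occur in $Q$, which pairs the weight $q$ with the weight $1-q$. For $q<0$ this pairing gives (3). For $q=0$ it gives $c(\lambda)-1=c(-e\lambda)$. Removing such a pair of variables shifts the spectrum by $1$, so \eqref{spec} completes the proof of (2).
\end{proof}

\begin{prop}\label{propW}
Up to order and a common change of sign, the nonzero weights form a sequence of type {\rm (I)} or {\rm (II)}. At most $d+1$ singular points lie outside $\Pi_0$.
\end{prop}

\begin{proof}
By Lemma \ref{lemLoc} (2), the nonzero weights split into progressions $[\lambda]_s$, one for each leading weight $\lambda$. Weights of both signs occur, as $V$ is not a cone. Let $a$ be the largest and $-b$ the smallest, and choose the sign so that $a\leq b$. Since $eb$ is not a weight, $-b$ is leading and $c(-b)=1$.

There is no other negative leading weight $\lambda$, since Lemma \ref{lemLoc} (3) would produce the weight $b-(d-2)\lambda>a$. If $\lambda$ is leading and $0<\lambda<a$, the order reversing bijection of that lemma sends $a$ to $-b$. Hence $\lambda$ equals $\nu=(b-a)/(d-2)$. So the leading weights are among $-b$, $a$, $\nu$.

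If $a$ is not leading, then $-ea$ is a weight, so $b\geq ea$ and $\nu\geq a$. There is then a single progression, which is of type (I) with $t=1$ and $b=ea$. If the leading weights are $-b$ and $a$, we get type (I) again.

Finally, let there be three leading weights, so that $0<\nu<a$. Then $\nu<b/e<a$. If $b/e$ were a weight, so would be $w=-b/e-(d-2)\nu$, which satisfies $-b<w<0$. As $w$ is not leading, $-ew>b$ would be a weight too, a contradiction. So the progression starting at $-b$ has one term, and we get type (II).

In each case the spaces $\Pi_\lambda$ with $\lambda$ leading are points, except at most one, which is a line. That line contains at most $e$ singular points.
\end{proof}

\begin{prop}\label{propZero}
If $V$ is a $\Q$-homology projective space and $(n,d)\neq(3,3)$, then exactly one variable has weight $0$, and $f$ contains its $d$-th power.
\end{prop}

\begin{proof}
For $\lambda\neq0$ we have $\Pi_\lambda\subset V$. A $\C^*$-variety has the same Euler characteristic as its fixed locus, so
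\begin{equation}\label{chi}
n+1-\chi(V)=\chi(\PP^n\setminus V)=\chi(\Pi_0\setminus V).
\end{equation}
This number is $1$. Hence $c=c(0)\geq1$, and $f$ does not vanish identically on $\Pi_0$.

Suppose that $c\geq2$. The complement of a smooth hypersurface of degree $d$ in $\PP^{c-1}$ has Euler characteristic $(1-(-e)^c)/d\neq1$. So $V\cap\Pi_0$ has a singular point. It is singular on $V$, because the other derivatives vanish on $\Pi_0$. By Lemma \ref{lemLoc} (1) and Proposition \ref{propW}, the nonzero weights are $[-a]_s,[a]_s$, and $a$ is leading.

At a singular point in $\Pi_a$ the local variables are $z_1,\dots,z_c$ of weight $1/d$, together with $y_0,\dots,y_{s-1}$ and $u_1,\dots,u_{s-1}$, where $y_k$ and $u_k$ have weights $(1+(-e)^{-k})/d$ and $(1-(-e)^{-k})/d$. These weights add up to $(n+1)/d$. Put $m=\lfloor d/2\rfloor$ and $u_0=1$. The polynomial
$$h=z_1^d+\dots+z_{c-1}^d+z_1^{d-2m}y_0^m+\sum_{k=1}^{s-1}\bigl(y_{k-1}y_k^e+u_{k-1}u_k^e\bigr)$$
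has degree $1$ for these weights. It is a sum of chain polynomials in disjoint sets of variables, so it has an isolated singularity. Let $G(T)$ be the Hilbert series of its Milnor algebra. Then
$$P_a(T)=T^{(n+1)/d}\,\bigl(1+T^{1/d}+\dots+T^{(d-2)/d}\bigr)\,G(T).$$

The derivatives of $h$ have degree at least $(d-2)/d$, with equality only for $\partial h/\partial y_0$. If $d\geq4$, then $z_1$ is nonzero in the Milnor algebra. If $d=3$, then $n\neq3$ gives $c\geq3$ or $s\geq2$. In degree $1/3$ we then have $z_1$ and at least one of $z_2$, $y_1^2$, but only one relation. So $G$ always contains both $1$ and $T^{1/d}$. Hence $P_a$ contains $T^{(n+1+k)/d}$ for $0\leq k\leq d-1$. One of these exponents is an integer, contradicting Lemma \ref{lemTop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Assume first that $(n,d)\neq(3,3)$. If (1) holds, then $\tau(V)=\mu(V)=\beta$ by Lemma \ref{lemTop}, so $AR(f)_1\neq0$ by Theorem \ref{thmB}. This space is the Lie algebra of the stabilizer of $f$ in $GL_{n+1}(\C)$. By Proposition \ref{propNil}, the identity component of the stabilizer is a torus, and (2) follows. Propositions \ref{propW} and \ref{propZero} show that (2) implies (3). Under (3), the point $\Pi_0$ is not on $V$, so Lemma \ref{lemLoc} (2) gives (1).

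By \cite{BW}, there are three cubic surfaces with $\mu(V)=6$, of types $3A_2$, $A_5+A_1$ and $E_6$. They are defined by
$$x_0^3+x_1x_2x_3,\qquad x_0^3+x_0x_1x_3+x_1x_2^2,\qquad x_0^3+x_1x_2^2+x_2x_3^2.$$
They satisfy (1), (2) and (3), with the weights $(-2,1,1)$, $(-2,1,2)$ and $(-4,2,-1)$. The exceptional pairs are treated in Example \ref{exExc}.
\end{proof}

It remains to say which weights occur. Condition (a) below adapts the usual criterion for a weight system to admit an isolated singularity, see \cite{KrS}.

\begin{prop}\label{propList}
Give $x_0$ the weight $0$, and give $x_1,\dots,x_n$ weights of type {\rm (I)} or {\rm (II)}. Let $\mathcal M$ be the set of monomials of degree $d$ and weight $0$. Some $\Q$-homology projective space has the form {\rm (3)} with these weights if and only if the following hold.
\begin{enumerate}
\item[(a)] For each nonempty set $I$ of variables, either $\mathcal M$ contains a monomial in the variables of $I$, or there are at least $|I|-1$ variables $u\notin I$ such that $\mathcal M$ contains $u$ times a monomial in the variables of $I$.
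\item[(b)] For each leading weight $\lambda$, no exponent in $P_\lambda$ is an integer.
\end{enumerate}
In that case every linear combination of $\mathcal M$ which contains $x_0^d$ and has isolated singularities defines a $\Q$-homology projective space.

If $(n,d)$ is neither exceptional nor $(3,3)$, the hypersurface determines its weights up to order and scaling, and only finitely many weight systems occur.
\end{prop}

\begin{proof}
If (a) fails for $I$, the singular locus meets the corresponding coordinate subspace $\PP^{|I|-1}$ in a set given by at most $|I|-2$ equations. This set is infinite.

Conversely, assume (a) and take a general combination $f$ of $\mathcal M$. Consider the torus of dimension $|I|-1$ on which exactly the variables of $I$ are nonzero. In the first alternative it misses the base locus, so it contains no singular point, by Bertini's theorem. In the second, at least $|I|-1$ derivatives of $f$ restrict to independent general members of base point free linear systems on it. They have finitely many common zeros. So $f$ has isolated singularities.

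If $f$ contains $x_0^d$ and has isolated singularities, then $\chi(V)=n$ by \eqref{chi}. Lemmas \ref{lemTop} and \ref{lemLoc} show that $V$ is a $\Q$-homology projective space exactly when (b) holds.

For the last claim, recall that the identity component of the stabilizer of $f$ is a torus. If it had dimension at least $2$, it would contain a nontrivial one-parameter subgroup fixing both $x_0$ and another variable, against Proposition \ref{propZero}. So it has dimension $1$. The weights are therefore determined by the set of monomials of $f$, and there are finitely many such sets.
\end{proof}

\begin{rk}
Apply (a) to two variables of weights $a$ and $-b$. It says that $(e-i)b-ia$ is one of the weights, for some $0\leq i\leq e$. For $d\geq4$ this is a nontrivial linear equation in $a$ and $b$. So the candidates for $a/b$ can be written down at once.
\end{rk}

\begin{ex}\label{exFam}
Given (a), condition (b) holds whenever the nonzero weights are integers, all congruent to the same unit modulo $d$. Indeed, the exponents in $P_\lambda$ then lie in $\frac kd+\frac1\lambda\Z$ with $1\leq k\leq d-1$, and $\lambda$ is prime to $d$.

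\smallskip
\noindent(i) Let $h$ be a binary form of degree $d-1$ with distinct roots. The surface $x_0^d+x_1h(x_2,x_3)=0$ has the weights $(-e,1,1)$, so it is a $\Q$-homology projective plane. The roots of $h$ can be read off from the tangent cone at $(0:1:0:0)$. This gives $d-4$ moduli for $d\geq5$.

\smallskip
\noindent(ii) Type (II) occurs. For $d=2j+2\geq6$, take the surface
$$x_0^d+x_1x_2x_3\bigl(x_3^{d-3}+x_1^{j-1}x_2^{j}\bigr)=0,$$
with the weights $(1-2j-2j^2,\ 2j^2-1,\ 1)$, all congruent to $1$ modulo $d$.
\end{ex}

\begin{ex}\label{exExc}
(i) The quartic curve with three cusps $A_2$, and the quintic curve with cusps $A_6+3A_2$ from \cite[Example 4.4]{D}, are rational and have only weighted homogeneous singularities. A $\C^*$-action would fix three points of the normalization, and so would be trivial. This settles the pairs $(2,4)$ and $(2,5)$.

\smallskip
\noindent(ii) For the pair $(4,3)$, consider the cubic threefold $V:x_0Q+F=0$, where
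$$Q=x_1x_3-x_2^2,\qquad F=4x_4^3+9x_1x_4^2+6x_4(x_1^2-x_2x_3)+x_1^3-2x_2^3+x_3^3 .$$
It has an $A_2$ point at $(1:0:0:0:0)$. The curve $Q=F=0$ in $\PP^3$ avoids the vertex of the cone $Q=0$. So the other singular points of $V$ correspond to those of this curve, and have the same types. Substituting $(x_1,x_2,x_3,x_4)=(u^2,uv,v^2,w)$, the curve becomes
$$4w^3+(3uw+u^3-v^3)^2=0\quad\text{in }\PP(1,1,2).$$
Its singular points are the three points $w=u^3-v^3=0$ and the point $v=w+u^2=0$, all ordinary cusps.

Hence $V$ has five $A_2$ points, and $\mu(V)=10=\beta$. Their spectral numbers are $11/6$ and $13/6$, so $V$ is a $\Q$-homology projective space by Lemma \ref{lemTop}. If it had a $\C^*$-action, Propositions \ref{propW} and \ref{propZero} would allow at most four singular points.
\end{ex}

\end{document}
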